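\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{algorithm,algpseudocode,float}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\DeclareMathOperator*{\E}{\mathbb{E}}
\let\Pr\relax
\DeclareMathOperator*{\Pr}{\mathbb{P}}
\DeclareMathOperator{\supp}{support}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ur}{\mathbf{UR}}
\newcommand{\urdec}{\mathbf{UR}^{\subset}_{\mathrm{dec}}}
\newcommand{\Rc}{\mathbf{R}^{\rightarrow,pub}}
\newcommand{\Qc}{\mathbf{Q}^{\rightarrow,*}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title{Optimal quantum lower bounds for universal relation,\\ samplers, and finding duplicates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the {\em universal relation} problem $\ur_k$, Alice and Bob hold distinct $x,y\in\{0,1\}^n$, and Bob must list $\min\{k,\|x-y\|_0\}$ indices at which they differ. For failure probability $\delta$ bounded away from $1$, the randomized one-way complexity is known to be $\Theta(t\log^2(2n/t))$, where $t=\min\{n,\max\{k,\log(1/\delta)\}\}$. We prove that this lower bound holds even when Alice sends qubits and the players share unlimited entanglement. We also let $\delta$ approach $1$. As long as the success probability is at least the square root of what blind guessing guarantees, the quantum and randomized complexities are both
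$$\Theta\big(t\log(2n/t)+(1-\delta)\,t\log^2(2n/t)\big).$$
The lower bounds hold under the promise $\supp(y)\subset\supp(x)$. For $k=1$ and every $\delta\le1/3$ they hold even for Yu's decision version of the problem, in which Bob outputs one bit.

It follows that quantum memory does not asymptotically help in finding duplicates, support finding, or $\ell_0$-sampling. For example, each needs $\Omega(\log^3n)$ qubits at failure probability $1/\mathrm{poly}(n)$.

Earlier proofs of the optimal dependence on $\log(1/\delta)$ reuse or condition on Alice's message, which cannot be done with a quantum state. Our proof makes no adaptive queries. It builds two distributions on Alice's inputs which a short message cannot tell apart, but whose members agree in so few ways that any protocol with small error must tell them apart.
\end{abstract}

\section{Introduction}\label{sec:intro}

A turnstile streaming algorithm maintains a vector $z\in\mathbb{R}^n$ under additive updates to its coordinates. In {\em support-finding}$_k$ it must, when queried, name $\min\{k,\|z\|_0\}$ nonzero coordinates of $z$. In {\em $\ell_0$-sampling}$_k$ \cite{FIS08} these coordinates must also be uniformly random. Such data structures underlie most algorithms for dynamic graph streams, beginning with \cite{AGM12}. A close relative is \textsf{FindDuplicate}$(n)$, which asks for a repeated item in a stream of $n+1$ items from $[n]$. The classical space complexity of these problems is well understood. With $k=1$ and failure probability $\delta$ it is $\Theta(\log(1/\delta)\log^2n)$ bits for a wide range of $\delta$, by the algorithms of \cite{JST11} and the lower bounds of \cite{NPW17,KNP17}.

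A classical lower bound says little about algorithms whose memory consists of qubits. Quantum memory gives a polynomial saving for triangle counting \cite{Kal21} and an exponential saving for approximating maximum directed cut \cite{KPV24}. The first exponential separation in one-way communication, hidden matching \cite{BJK04}, is a search problem with many valid answers, as are the problems above. We ask whether quantum memory also helps with sampling.

\paragraph{Universal relation.} The known lower bounds go through the communication problem $\ur$ of \cite{KRW95}. In $\ur_k$, Alice has $x\in\{0,1\}^n$, Bob has $y\neq x$, and after one message from Alice, Bob must output $\min\{k,\|x-y\|_0\}$ indices in $\supp(x-y)$. The easier problem $\ur_k^\subset$ adds the promise $\supp(y)\subsetneq\supp(x)$ and tells Bob $\|x\|_0$. We drop the subscript when $k=1$. Easier still is the decision version $\urdec$, introduced by Yu \cite{Yu21}. Here Bob additionally receives a set $P\subseteq[n]$ that either contains $\supp(x-y)$ or is disjoint from it, and he must say which. A protocol for $\ur_k^\subset$ solves $\urdec$ with the same failure probability, since Bob can test whether an index he found lies in $P$.

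Let $\Rc_\delta(f)$ be the public-coin one-way complexity of $f$ with failure probability at most $\delta$ on each input. In the quantum model the players start with an arbitrary finite-dimensional entangled state. Alice applies an operation depending on her input and sends $s$ qubits, and Bob makes a measurement depending on his input. Let $\Qc_\delta(f)$ be the least such $s$. Entanglement can supply public coins, so $\Qc_\delta(f)\le\Rc_\delta(f)$. All logarithms are base $2$.

The main theorem of Nelson, Pachocki, and Wang \cite{NPW17} (see also \cite{KNP17}) is that for $\delta$ bounded away from $1$,
\begin{equation}\label{eqn:old}
\Rc_\delta(\ur_k^\subset)=\Theta(t\log^2(2n/t)),\qquad t=\min\{n,\max\{k,\log(1/\delta)\}\}.
\end{equation}
(We have rewritten their formula so that it is also meaningful when $t$ is close to $n$.) Their reductions to streaming only hand the algorithm's memory from Alice to Bob, so they apply equally to quantum memory. We recall them here.

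\begin{claim}\label{clm:dup}
A one-pass quantum algorithm for \textsf{FindDuplicate}$(n)$ with failure probability $\delta$ uses at least $\Qc_\delta(\ur^\subset)$ qubits.
\end{claim}
\begin{proof}
Alice streams $\supp(x)$ and sends the memory. Bob appends $n+1-\|x\|_0$ distinct items from outside $\supp(y)$. Any item seen twice lies in $\supp(x-y)$.
\end{proof}

\begin{claim}\label{clm:supp}
A one-pass quantum algorithm for support-finding$_k$ with failure probability $\delta$ uses at least $\Qc_\delta(\ur_k^\subset)$ qubits, even if $z\in\{0,1\}^n$ throughout the stream. The same is therefore true of any sampler that returns $\min\{k,\|z\|_0\}$ elements of $\supp(z)$ with probability $1-\delta$.
\end{claim}
\begin{proof}
Alice increments the coordinates in $\supp(x)$ and sends the memory. Bob decrements those in $\supp(y)$, which leaves $z=x-y$.
\end{proof}

\paragraph{Our main contribution:} We strengthen \eqref{eqn:old} in three ways. The lower bound holds for quantum protocols with entanglement, the success probability may tend to zero, and the dependence on $\log(1/\delta)$ holds already for the decision version. All implied constants below are absolute.

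\begin{theorem}\label{thm:main}
Let $n\ge2$, $1\le k\le n$, $k'=\min\{k,\lfloor n/2\rfloor\}$, and $0\le\delta\le1-\binom{n}{k'}^{-1/2}$. With $t$ as in \eqref{eqn:old}, both $\Qc_\delta(\ur_k^\subset)$ and $\Rc_\delta(\ur_k)$ are
$$\Theta\big(t\log(2n/t)+(1-\delta)\,t\log^2(2n/t)\big).$$
\end{theorem}

\begin{theorem}\label{thm:dec}
Let $n\ge2$, $0\le\delta\le1/3$, and $t=\min\{n,\log(1/\delta)\}$. Then $\Qc_\delta(\urdec)=\Theta(t\log^2(2n/t))$.
\end{theorem}

Some restriction on $\delta$ is needed in Theorem~\ref{thm:main}, because guessing solves $\ur_k^\subset$ with probability at least $\binom{n}{k'}^{-1}$ and no communication. By Claims~\ref{clm:dup} and~\ref{clm:supp}, the algorithms of \cite{JST11} are optimal among quantum algorithms wherever \cite{NPW17} showed them optimal among classical ones. The upper bounds in both theorems come from a small change to the protocol of \cite{JST11,NPW17}, which we give in the appendix.

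\subsection{Related work}
Jowhari, Sa\u{g}lam, and Tardos \cite{JST11} proved $\Rc_\delta(\ur)=\Omega(\log^2n)$ for constant $\delta$, by a reduction from augmented indexing. That reduction calls Bob once. Together with the bound on quantum random access codes \cite{Nay99}, it therefore gives $\Omega(\log^2n)$ for qubits as well. Our Section~\ref{sec:k} is a fairly direct adaptation of this argument and of its extension to $k>1$ in \cite{KNP17}. The difficult part of our result is the factor $\log(1/\delta)$, for which we know of no earlier quantum proof. From \cite{JST11,KNP17} we also borrow two devices: repeating symbols a geometrically increasing number of times, and hiding the repetitions with a public random permutation.

The closest strengthening of \eqref{eqn:old} is due to Yu \cite{Yu21}. He proved a classical $\Omega(\log(1/\delta)\log^2n)$ lower bound for $\urdec$, in a range of $\delta$ that includes $1/\mathrm{poly}(n)$, and used it to settle the distributed sketching complexity of connectivity. His key lemma studies how two inputs with the same message intersect. Our Lemma~\ref{lem:fidelity} also concerns the intersections of pairs of inputs. Theorem~\ref{thm:dec} extends his worst-case bound to the quantum model and to all $\delta\le1/3$. Universal relation also drives the optimal classical lower bounds for spanning forests \cite{NY19,CCMW26}.

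On the quantum side, Gao, Liu, Yang, and Zhang \cite{GLYZ26} recently proved one-way lower bounds for two other search problems, collision finding and triangle finding, using matrix discrepancy. Their model has no shared entanglement. Entanglement can reduce one-way quantum communication exponentially, even for total functions \cite{AKLN26}, so allowing it makes a lower bound stronger.

\section{Overview of techniques}\label{sec:overview}

Both proofs of \eqref{eqn:old} in \cite{KNP17} run Bob many times on one message, choosing each of his inputs from his earlier outputs. The proof in \cite{Yu21} fixes a message and repeatedly refines the set of inputs that produce it. Neither approach is available for a quantum message. In particular, a measurement with many correct outcomes can destroy the state, however small $\delta$ is. We instead construct two distributions $\mu^0,\mu^1$ on Alice's inputs and compare Bob's average states under them. The states must be close if $s$ is small, and far apart if $\delta$ is small.

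We view Alice's input as a word. Fix an alphabet $\Sigma$ and a length $m$ with $m|\Sigma|\le n$, and regard $[m]\times\Sigma$ as a subset of $[n]$. A word $X\in\Sigma^m$ stands for the vector with support $\{(i,X_i):i\in[m]\}$. Let $\M$ be Bob's register, consisting of the message and his share of the entanglement. Let $\rho_X$ be its state on input $X$, and let $\rho_\mu=\E_{X\sim\mu}\rho_X$. The fidelity of two states is $F(\rho,\rho')=\|\sqrt\rho\sqrt{\rho'}\|_1$. Our only use of correctness in the proof of Theorem~\ref{thm:dec} is the following lemma.

\begin{lemma}\label{lem:fidelity}
Consider a protocol for $\urdec$ with failure probability $\delta$. Let $[m]$ be partitioned into sets $O,D,G_1,\ldots,G_u$ with $D\ne\emptyset$. Let $\mu,\nu$ be distributions on $\Sigma^m$ such that every $X\in\supp(\mu)$ and $Y\in\supp(\nu)$ agree everywhere on $O$, differ everywhere on $D$, and are each constant on every $G_a$. Then
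$$F(\rho_\mu,\rho_\nu)\le2\cdot5^u\sqrt\delta .$$
\end{lemma}

Thus for $K$ a small constant times $\log(1/\delta)$, we can afford $O(K)$ {\em contested} sets $G_a$, on which $X$ and $Y$ may or may not agree. We can also afford mixtures of $2^{O(K)}$ such distributions.

To make the two states close we use a quantum {\em soft covering} lemma. Such lemmas go back to \cite{Wyn75,AW02}, and sharp one-shot versions are known \cite{CG22}. We prove the form that we need in Section~\ref{sec:dec}.

\begin{lemma}\label{lem:cover}
Let $v$ be uniform on a finite set, let $\tau_v$ be states of $\M$ with average $\bar\tau$, and let $I=I(v;\M)$. If $v_1,\ldots,v_W$ are independent copies of $v$ and $W\ge2$, then
$$\E\Big\|\frac1W\sum_{w=1}^W\tau_{v_w}-\bar\tau\Big\|_1\le3\sqrt{\frac{I}{\log W}}+2W^{-1/4}.$$
\end{lemma}

Here is a first attempt to combine the two lemmas. Let $J=\Theta(\log(n/K))$. Take $K$ blocks of positions of each of the sizes $1,4,\ldots,4^j$, and fill each block with copies of one random $\Theta(J)$-bit symbol. By the chain rule, for a typical $j<J$, Bob has only $O(s/J)$ bits of information about the $K$ largest blocks. If $s\ll KJ^2$, this is a small fraction of their entropy. By Lemma~\ref{lem:cover} we may then draw these $K$ symbols from a fairly short random list, with little effect on Bob's state. Two independent lists give $\mu^0$ and $\mu^1$, and words drawn from them never agree on all the largest blocks. However, the smaller blocks must remain uniformly random, since their randomness is what hides the large ones. So all of them are contested. There are about $KJ$ of them, and we lose a factor of $J$.

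We therefore force the small blocks, which we call {\em groups} in the actual construction, to disagree as well. We glue small groups into {\em bundles}, and we add a coordinate to each letter which is constant on bundles. After a random permutation, a bundle looks to the protocol like one larger block. The chain rule thus says that Bob knows little about the bundle symbols, and we can draw a few bits of each, its {\em tag}, from a list. Different tags make whole bundles disagree, while the groups keep their own random symbols. Three further choices make this lose only a constant factor.
\begin{itemize}
\item There are two {\em sides}, each a full copy of the structure. The groups on one side hide the bundles on the other.
\item The number of groups doubles each time their size drops by a factor of $4$. Deeper bundles can then be compared with families of more than $K$ blocks per size, in which each block is better hidden. This makes the errors of Lemma~\ref{lem:cover} summable over all sizes.
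\item The groups are bundled in two unrelated ways, and a group is contested only if the tags agree on both of its bundles. The number of contested groups then decays geometrically with depth.
\end{itemize}

The message length enters only through the next standard fact (cf.\ \cite{NS06}).

\begin{lemma}\label{lem:capacity}
Suppose Alice sends $s$ qubits. Then $I(Z;\M)\le2s$ for any random variable $Z$ that determines her input. If her input is uniform on a set of size $N$, Bob can identify it with probability at most $4^s/N$.
\end{lemma}
\begin{proof}
The state $\omega_0$ of Bob's share of the entanglement does not depend on $x$. Applying a uniformly random one of the $4^s$ Pauli operators to the message turns $\rho_x$ into $\omega=2^{-s}\mathrm{Id}\otimes\omega_0$. One of these operators is the identity, so $\rho_x\preceq4^s\omega$. Hence $I(Z;\M)\le\E D(\rho_x\|\omega)\le2s$, where $D$ is relative entropy. Also $\sum_x\tr(E_x\rho_x)\le4^s$ for any measurement $\{E_x\}$.
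\end{proof}

We use the following textbook facts freely \cite{Wat18}. Here $\|\cdot\|_1$ is the trace norm and $\|\cdot\|_2$ is the Frobenius norm. We have $\|AB\|_1\le\|A\|_2\|B\|_2$ and $\|\rho-\rho'\|_1\ge2(1-F(\rho,\rho'))$. Mutual information obeys the chain rule and data processing, and $\sum_aI(T_a;\M)\le I(T_1\cdots T_p;\M)$ for independent classical $T_1,\ldots,T_p$. By polar decomposition,
\begin{equation}\label{eqn:gram}
F(VV^\dagger,V'V'^\dagger)=\|V^\dagger V'\|_1 .
\end{equation}
Taking $V$ and $V'$ to be rows of blocks and using the triangle inequality gives
\begin{equation}\label{eqn:mix}
F\Big(\sum_ap_a\rho_a,\ \sum_bp'_b\rho'_b\Big)\le\sum_{a,b}\sqrt{p_ap'_b}\,F(\rho_a,\rho'_b).
\end{equation}

Section~\ref{sec:dec} proves the lower bound in Theorem~\ref{thm:dec}. Section~\ref{sec:k} treats the dependence on $k$ and on $1-\delta$, and completes the proof of Theorem~\ref{thm:main}. We make no attempt to optimize constants.

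\section{Communication Lower Bound for $\urdec$}\label{sec:dec}

\subsection{Symmetrization and staircases}\label{sec:sym}

This subsection applies to both $\urdec$ and $\ur_k^\subset$. Let $\mathcal G$ be the group of permutations of $[m]\times\Sigma$ of the form $(i,a)\mapsto(\sigma(i),\sigma_i(a))$, extended by the identity to the rest of $[n]$. It maps words to words. Given a protocol, let the players draw a public uniform $\pi\in\mathcal G$ and run the protocol on their permuted inputs. If Bob's output is a set of indices, he applies $\pi^{-1}$ to it. This increases neither $s$ nor $\delta$, and from now on we assume it has been done.

If $\rho^\circ$ denotes Bob's state in the original protocol, then $\rho_X=\E_\pi|\pi\rangle\langle\pi|\otimes\rho^\circ_{\pi X}$. Hence for each $\gamma\in\mathcal G$,
\begin{equation}\label{eqn:cov}
\rho_{\gamma X}=U_\gamma\rho_XU_\gamma^\dagger\quad\text{for all }X,
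\end{equation}
where the unitary $U_\gamma$ sends $|\pi\rangle$ to $|\pi\gamma^{-1}\rangle$.

Fix $\ell$ with $2^\ell\le|\Sigma|$. A {\em design} consists of disjoint {\em blocks} $H_1,\ldots,H_p\subseteq[m]$, an injection $\phi_i:\{0,1\}^\ell\to\Sigma$ for each position $i$ in a block, and a fixed letter at every other position. It generates a word by drawing independent uniform {\em symbols} $Z_1,\ldots,Z_p\in\{0,1\}^\ell$ and setting $X_i=\phi_i(Z_a)$ for $i\in H_a$. If two designs have the same sequence of block sizes, then a single $\gamma\in\mathcal G$ maps the word of the first to the word of the second, for every value of $Z$. By \eqref{eqn:cov}, {\em the joint state of $Z$ and $\M$ depends only on the block sizes, up to a unitary on $\M$.}

An {\em $(N,i)$-staircase} is a design with $N$ blocks of each of the sizes $1,4,\ldots,4^i$. Its {\em top} blocks are those of size $4^i$. Whenever such a design fits in $m$ positions, define
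$$\Delta_N(i)=I(Z_{\mathrm{top}};\M),$$
where $Z_{\mathrm{top}}$ is the tuple of symbols of the top blocks.

\begin{lemma}\label{lem:stair}
Suppose an $(N,i)$-staircase fits in $m$ positions.
\begin{enumerate}
\item[(a)] $\Delta_N(0)+\cdots+\Delta_N(i)\le2s$.
\item[(b)] Let $B$ divide $N$, and let $1\le b\le\ell$. In any $(N,i)$-staircase, let $T$ consist of the first $b$ bits of the symbols of $B$ top blocks. Then $I(T;\M)\le\frac{B}{N\lfloor\ell/b\rfloor}\Delta_N(i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Phi(i)=I(Z;\M)$ in an $(N,i)$-staircase, and let $\Phi(-1)=0$. Fixing $Z_{\mathrm{top}}$ to any value leaves an $(N,i-1)$-staircase. The chain rule thus gives $\Phi(i)=\Delta_N(i)+\Phi(i-1)$, and (a) follows from Lemma~\ref{lem:capacity}.

For (b), split the top blocks into $N/B$ sets of size $B$, and choose $\lfloor\ell/b\rfloor$ disjoint runs of $b$ bits in $\{0,1\}^\ell$. Each choice of a set and a run defines a function of $Z_{\mathrm{top}}$, and these functions are independent. Renumbering the top blocks, or permuting the bits of the symbols, gives another design with the same block sizes. So each of these functions has mutual information exactly $I(T;\M)$ with $\M$. These mutual informations add up to at most $\Delta_N(i)$.
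\end{proof}

\subsection{The two distributions}

Fix integers $K,J\ge1$ with $n\ge K2^{386J}$. Algorithm~\ref{algo:para} lists the parameters. Note that $m|\Sigma|=K2^{386J}\le n$, that $b_r\le\ell$, and that $1\le h_r\le K\le B_r$.

\begin{algorithm}[H]
\caption{Parameters of the construction.}\label{algo:para}
\begin{algorithmic}[1]
\State $m\leftarrow K4^J$, \ $\ell\leftarrow128J$, \ $\Sigma\leftarrow(\{0,1\}^\ell)^3$
\For{$r=0,\ldots,J-1$}
\State $N_r\leftarrow K2^r$ \Comment{groups per side at depth $r$}
\State $d_r\leftarrow\lfloor r/4\rfloor$, \ $B_r\leftarrow N_r/4^{d_r}$ \Comment{$B_r$ bundles of $4^{d_r}$ groups each}
\State $\eta_r\leftarrow K2^{-d_r/2}$, \ $h_r\leftarrow\lceil\eta_r\rceil$ \Comment{fewer than $h_r$ tags will agree}
\State $b_r\leftarrow128(r+1)$, \ $W_r\leftarrow2^{b_rh_r/4}$ \Comment{tag length and list length}
\EndFor
\end{algorithmic}
\end{algorithm}

We will need the estimates
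\begin{equation}\label{eqn:sums}
\frac{B_r}{\eta_r}\le2^r,\qquad
\sum_r(r+1)\eta_r\le K\sum_{d\ge0}(16d+10)2^{-d/2}<170K,\qquad
\sum_r2^{-d_r/4}<26 .
\end{equation}
The following lemma supplies the two ways of bundling.

\begin{lemma}\label{lem:partitions}
For each $r$ there are two partitions of $[N_r]$, each into $B_r$ parts of size $4^{d_r}$, with the following property. If $U$ is a union of fewer than $h_r$ parts of the first, and $U'$ is a union of fewer than $h_r$ parts of the second, then $|U\cap U'|\le5(r+1)\eta_r$.
\end{lemma}
\begin{proof}
Drop the subscript $r$ and let $a=h-1<\eta$. It suffices to consider unions of exactly $a$ parts, and we may assume $a\ge1$. Fix the first partition, and let the second be its image under a uniformly random permutation. For a fixed choice of $a$ parts of each, $U'$ is a uniformly random subset of $[N]$ of density $a/B$. So
$$\E2^{|U\cap U'|}=\sum_{Q\subseteq U}\Pr(Q\subseteq U')\le(1+a/B)^{a4^d}\le\exp(\eta^24^d/B)=\exp(K2^{3d-r})\le e^\eta,$$
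where the last step uses $r\ge4d$. The number of choices is $\binom Ba^2\le(eB/\eta)^{2\eta}\le(e2^r)^{2\eta}$. Thus for some second partition, the sum of $2^{|U\cap U'|}$ over all choices is at most $(e^32^{2r})^\eta\le2^{5(r+1)\eta}$.
\end{proof}

Now fix a {\em base} $j\in\{0,\ldots,J-1\}$. For each {\em depth} $r\in\{0,\ldots,j\}$ and each {\em side} $q\in\{1,2\}$, set aside $N_r$ {\em groups} of $4^{j-r}$ positions each, with all groups disjoint. This uses fewer than $4K4^j\le m$ positions. The remaining positions are {\em idle}.

A {\em slot} is a triple $c=(r,q,f)$ with $f\in\{1,2\}$. The $B_r$ {\em bundles} of this slot are obtained by applying the $f$th partition of Lemma~\ref{lem:partitions} to the groups of depth $r$ on side $q$. Each group thus lies in exactly two bundles. For each slot we draw two {\em lists} $\C_c^0,\C_c^1$. Each list has $W_r$ entries, each entry is uniform in $(\{0,1\}^{b_r})^{B_r}$, and all entries of all lists are independent.

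Given $j$ and the lists, Algorithm~\ref{algo:sample} generates a random word from a choice of one bit $\alpha_c$ per slot. Let $\mu^0$ be its distribution when all $\alpha_c=0$, and let $\mu^1$ be its distribution when all $\alpha_c=1$.

\begin{algorithm}[H]
\caption{Sampling Alice's input.}\label{algo:sample}
\begin{algorithmic}[1]
\Procedure{Sample}{$\alpha$}
\For{each slot $c=(r,q,f)$}
\State Pick a uniformly random entry $v$ of $\C_c^{\alpha_c}$ \Comment{one tag $v_\beta$ per bundle $\beta$}
\State For each bundle $\beta$ of $c$, let $Z_{c,\beta}$ be $v_\beta$ followed by $\ell-b_r$ uniform bits
\EndFor
\For{each group $g$, of depth $r$ and side $q$}
\State Pick a uniform $Z_g\in\{0,1\}^\ell$
\State Let $\beta_1,\beta_2$ be the bundles containing $g$ in the slots $(r,q,1),(r,q,2)$
\State $X_i\leftarrow(Z_{(r,q,1),\beta_1},\,Z_{(r,q,2),\beta_2},\,Z_g)$ for all $i\in g$
\EndFor
\State Put the all-zero letter in every idle position
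\State \Return $X$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

We first prove the two lemmas from the overview. We then show that $\rho_{\mu^0}$ and $\rho_{\mu^1}$ are far apart when $\delta$ is small (Lemma~\ref{lem:far}) and close when $s$ is small (Lemma~\ref{lem:close}).

\begin{proof}[Proof of Lemma~\ref{lem:fidelity}]
Let $\Gamma$ be the block matrix with rows indexed by $X\in\supp(\mu)$, columns indexed by $Y\in\supp(\nu)$, and blocks $\sqrt{\mu(X)\nu(Y)}\,\rho_X^{1/2}\rho_Y^{1/2}$. By \eqref{eqn:gram}, $F(\rho_\mu,\rho_\nu)=\|\Gamma\|_1$.

Write $X(a)$ for the letter of $X$ on $G_a$. Let $S_1,\ldots,S_u$ be independent uniformly random subsets of $\Sigma$. For all $X$, $Y$, and $a$,
\begin{equation}\label{eqn:split}
1=\mathbf 1[X(a)=Y(a)]+4\Pr\big(X(a)\in S_a,\ Y(a)\notin S_a\big).
\end{equation}
Given $S=(S_1,\ldots,S_u)$, a set $A\subseteq[u]$, and $z\in\Sigma^A$, let $\mathcal X_z$ be the set of rows $X$ with $X(a)=z_a$ for $a\in A$ and $X(a)\in S_a$ for $a\notin A$. Let $\mathcal Y_z$ be the set of columns $Y$ with $Y(a)=z_a$ for $a\in A$ and $Y(a)\notin S_a$ for $a\notin A$. Let $\Gamma_{A,S,z}$ be $\Gamma$ with all blocks outside $\mathcal X_z\times\mathcal Y_z$ set to zero. Multiplying \eqref{eqn:split} over $a\in[u]$ gives
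\begin{equation}\label{eqn:expand}
\Gamma=\sum_{A\subseteq[u]}4^{u-|A|}\ \E_S\sum_{z\in\Sigma^A}\Gamma_{A,S,z}.
\end{equation}

Fix $A,S,z$ with $\mathcal X_z,\mathcal Y_z$ nonempty. All words in $\mathcal X_z\cup\mathcal Y_z$ have the same letters on $O\cup\bigcup_{a\in A}G_a$. Let Bob's vector $y$ be the indicator of these position--letter pairs, and give him the set
$$P=\{(i,X_i):i\in D,\ X\in\supp(\mu)\}\ \cup\ \bigcup_{a\notin A}G_a\times S_a .$$
Each word in $\mathcal X_z\cup\mathcal Y_z$ gives a vector $x$ with $\|x\|_0=m$, and $x\ne y$ because $D\neq\emptyset$. For words in $\mathcal X_z$ the set $\supp(x-y)$ lies inside $P$. For words in $\mathcal Y_z$ it is disjoint from $P$. So Bob's measurement $\{E,\mathrm{Id}-E\}$ on this input satisfies $\tr((\mathrm{Id}-E)\rho_X)\le\delta$ for $X\in\mathcal X_z$, and $\tr(E\rho_Y)\le\delta$ for $Y\in\mathcal Y_z$.

Let $V$ be the row of blocks $\sqrt{\mu(X)}\rho_X^{1/2}$ for $X\in\mathcal X_z$, and define $V'$ likewise from $\nu$ and $\mathcal Y_z$. Then
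\begin{align*}
\|\Gamma_{A,S,z}\|_1=\|V^\dagger V'\|_1
&\le\|E^{1/2}V\|_2\|E^{1/2}V'\|_2+\|(\mathrm{Id}-E)^{1/2}V\|_2\|(\mathrm{Id}-E)^{1/2}V'\|_2\\
&\le2\sqrt{\delta\,\mu(\mathcal X_z)\,\nu(\mathcal Y_z)} .
\end{align*}
For fixed $A$ and $S$, the sets $\mathcal X_z$ are disjoint, and so are the sets $\mathcal Y_z$. By Cauchy--Schwarz, $\sum_z\|\Gamma_{A,S,z}\|_1\le2\sqrt\delta$. The lemma follows from \eqref{eqn:expand}, since $\sum_A4^{u-|A|}=5^u$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
We truncate the states in the manner of \cite{DR09} and then bound a variance. Restrict to the support of $\bar\tau$, and let $\theta=e\sqrt W$. Let $\Lambda_v$ be the positive part of $\tau_v-\theta\bar\tau$, let $\Pi_v$ project onto its range, and let $p_v=\tr(\Pi_v\tau_v)$. Then $\tr\Lambda_v\le p_v$ and $\tr(\Pi_v\bar\tau)\le p_v/\theta$. Data processing under the measurement $\{\Pi_v,\mathrm{Id}-\Pi_v\}$ gives
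$$D(\tau_v\|\bar\tau)\ge p_v\log\theta+(1-p_v)\log(1-p_v)\ge p_v\log(\theta/e).$$
Since $I=\E D(\tau_v\|\bar\tau)$, we get $\E p_v\le2I/\log W$.

Put $S_v=\theta\bar\tau+\Lambda_v$ and $\tilde\tau_v=\theta\bar\tau S_v^{-1}\tau_v$, which need not be Hermitian. Each $A\in\{\tau_v,\Lambda_v,\theta\bar\tau\}$ satisfies $0\preceq A\preceq S_v$. Hence $S_v^{-1}AS_v^{-1}\preceq S_v^{-1}$ and $AS_v^{-1}A\preceq A$. It follows that
\begin{align*}
\|\tau_v-\tilde\tau_v\|_1^2&=\|\Lambda_vS_v^{-1}\tau_v\|_1^2\le\|\Lambda_vS_v^{-1}\tau_v^{1/2}\|_2^2\le\tr(\Lambda_vS_v^{-1}\Lambda_v)\le p_v,\\
\|\bar\tau^{-1/2}\tilde\tau_v\|_2^2&=\theta\tr\big(\tau_vS_v^{-1}(\theta\bar\tau)S_v^{-1}\tau_v\big)\le\theta\tr(\tau_vS_v^{-1}\tau_v)\le\theta .
\end{align*}
Every matrix $A$ satisfies $\|A\|_1\le\|\bar\tau^{1/2}\|_2\|\bar\tau^{-1/2}A\|_2=\|\bar\tau^{-1/2}A\|_2$. By independence and the second estimate,
$$\E\Big\|\frac1W\sum_w\tilde\tau_{v_w}-\E\tilde\tau_v\Big\|_1\le\sqrt{\theta/W}\le2W^{-1/4}.$$
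By the first estimate, replacing $\tilde\tau$ with $\tau$ in both terms costs at most $2\E\sqrt{p_v}\le3\sqrt{I/\log W}$.
\end{proof}

Call the lists {\em separated} if, for every slot $c$ of every depth $r$, each entry of $\C_c^0$ agrees with each entry of $\C_c^1$ on fewer than $h_r$ tags.

\begin{lemma}\label{lem:far}
For every base $j$, the lists are separated with probability at least $1/2$. If they are separated, then $F(\rho_{\mu^0},\rho_{\mu^1})\le2^{48000K}\sqrt\delta$.
\end{lemma}
\begin{proof}
By a union bound and \eqref{eqn:sums}, a given slot of depth $r$ violates the condition with probability at most
$$W_r^2\binom{B_r}{h_r}2^{-b_rh_r}\le\big(e2^r2^{-b_r/2}\big)^{h_r}\le2^{-62(r+1)}.$$
There are four slots per depth, so these probabilities sum to less than $1/2$.

Now fix separated lists. Call a depth $r$, and its slots, {\em shallow} if $h_r\ge2$. In that case $h_r\le2\eta_r$, so $\log W_r\le64(r+1)\eta_r$. Conditioning on which entry is picked in each shallow slot writes $\mu^0$ and $\mu^1$ as uniform mixtures of $W$ components each. By \eqref{eqn:sums},
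$$\log W\le4\cdot64\cdot170K=43520K .$$

Fix a component $\mu$ of $\mu^0$ and a component $\nu$ of $\mu^1$. Call a group {\em contested} if its depth is shallow and, for both of its bundles, the tag fixed in $\mu$ equals the tag fixed in $\nu$. By separation, Lemma~\ref{lem:partitions}, and \eqref{eqn:sums}, the number of contested groups is
$$u\le2\sum_r5(r+1)\eta_r\le1700K .$$

We claim that every $X\in\supp(\mu)$ and $Y\in\supp(\nu)$ differ at all positions of an uncontested group. At a shallow depth, one of the group's two fixed tags differs. At any other depth $h_r=1$, so separation says that all tags differ, whichever entries are picked. Moreover, some group is uncontested. Indeed, at depth $0$ the bundles of a slot are $K$ single groups, and fewer than $h_0=K$ of their tags agree.

All our words are constant on groups and agree on idle positions. So Lemma~\ref{lem:fidelity} applies, with $O$ the idle positions, $D$ the union of the uncontested groups, and $G_1,\ldots,G_u$ the contested groups. By \eqref{eqn:mix},
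$$F(\rho_{\mu^0},\rho_{\mu^1})\le W^2\cdot\frac1W\cdot2\cdot5^{1700K}\sqrt\delta\le2^{48000K}\sqrt\delta.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:close}
For a uniformly random base $j$ and random lists,
$$\E\|\rho_{\mu^0}-\rho_{\mu^1}\|_1\le221\sqrt{\frac{s}{KJ^2}}+\frac18 .$$
\end{lemma}
\begin{proof}
Fix $j$. We pass from $\mu^0$ to $\mu^1$ by changing the bits $\alpha_c$ from $0$ to $1$ one at a time. Consider the step that changes the slot $c=(r,q,f)$. Put $d=d_r$, $N=N_{r-d}$, and $i=j-r+d$, and note that $N=2^dB_r$. Select the following disjoint sets of positions:
\begin{itemize}
\item the $B_r$ bundles of $c$, which lie on side $q$ and have size $4^d\cdot4^{j-r}=4^i$;
\item $N-B_r$ groups of depth $r-d$ on the other side, which also have size $4^i$;
\item $N$ groups of each depth $r-d+1,\ldots,j$ on the other side, which have sizes $4^{i-1},\ldots,1$.
\end{itemize}
There are enough groups, since $N_{r'}\ge N$ for $r'\ge r-d$.

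Condition on the lists and bundle symbols of all slots other than $c$, and on $Z_g$ for all unselected groups $g$. These variables have the same distribution before and after the step, and they are independent of $\C_c^0$ and $\C_c^1$. After the conditioning, the letter at a position of a bundle $\beta$ of $c$ is an injective function of $Z_{c,\beta}$. The letter at a position of a selected group $g$ is an injective function of $Z_g$. All other letters are fixed. So if the symbols $Z_{c,\beta}$ were independent and uniform, the word would be generated by an $(N,i)$-staircase, with the bundles of $c$ among its top blocks.

In this staircase, let $v$ be the vector of the first $b_r$ bits of the symbols $Z_{c,\beta}$, and let $\tau_v$ be Bob's average state given $v$. We have $\lfloor\ell/b_r\rfloor=\lfloor J/(r+1)\rfloor\ge J/(2(r+1))$ and $\log W_r\ge32(r+1)K2^{-d/2}$. Lemma~\ref{lem:stair}(b) therefore gives
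$$\frac{I(v;\M)}{\log W_r}\le\frac{2^{-d}\cdot2(r+1)\Delta_N(i)/J}{32(r+1)K2^{-d/2}}=\frac{2^{-d/2}\Delta_N(i)}{16KJ}.$$

Bob's conditional state before the step is the average of $\tau_v$ over the entries of $\C_c^0$. After the step it is the average over the entries of $\C_c^1$. Apply Lemma~\ref{lem:cover} to each list, and then remove the conditioning by convexity of the trace norm. Since $W_r\ge2^{32(r+1)}$, the step moves Bob's state in expected trace norm by at most
$$6\sqrt{\frac{2^{-d/2}\Delta_N(i)}{16KJ}}+4\cdot2^{-8(r+1)} .$$

Now fix $r$ and average over $j$. Depth $r$ is present only for $j\ge r$, and then it has four slots. As $j$ varies, $N$ is fixed and $i$ takes distinct values, so the terms $\Delta_N(i)$ sum to at most $2s$ by Lemma~\ref{lem:stair}(a). By concavity of the square root, depth $r$ contributes on average at most
$$24\sqrt{\frac{2^{-d_r/2}\cdot2s}{16KJ^2}}+16\cdot2^{-8(r+1)}=6\sqrt2\cdot2^{-d_r/4}\sqrt{\frac s{KJ^2}}+16\cdot2^{-8(r+1)} .$$
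Summing over $r$ and using \eqref{eqn:sums} proves the lemma.
\end{proof}

\begin{theorem}\label{thm:param}
Let $K,J\ge1$ be integers with $n\ge K2^{386J}$, and let $\delta\le2^{-10^5K}$. Then $\Qc_\delta(\urdec)\ge KJ^2/10^6$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:far}, with probability at least $1/2$ we have $F(\rho_{\mu^0},\rho_{\mu^1})\le1/2$, and hence $\|\rho_{\mu^0}-\rho_{\mu^1}\|_1\ge1$. Lemma~\ref{lem:close} then gives $221\sqrt{s/(KJ^2)}\ge3/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
The upper bound is the case $k=1$ of the appendix. For the lower bound, first note that $s\ge1$. Indeed, with $y=0$ and $P=\{1\}$, Bob must distinguish $\supp(x)=\{1\}$ from $\supp(x)=\{2\}$. This settles the case $n<2^{386}$.

Otherwise let $K=\min\{\lfloor t\rfloor,\lfloor n/2^{386}\rfloor\}$ and $J=\lfloor\frac1{386}\log(n/K)\rfloor$. Then $1\le K\le t$, $K=\Omega(t)$, $J\ge1$, and $J=\Omega(\log(2n/t))$. For $\delta\le1/3$ we have $4\delta(1-\delta)\le\delta^{1/10}$. So the majority of $2\cdot10^6+1$ independent runs of the protocol fails with probability at most $(4\delta(1-\delta))^{10^6}\le\delta^{10^5}\le2^{-10^5K}$. Applying Theorem~\ref{thm:param} to the repeated protocol gives $s=\Omega(KJ^2)=\Omega(t\log^2(2n/t))$.
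\end{proof}

\section{Communication Lower Bound for $\ur_k^\subset$}\label{sec:k}

Here a single staircase is enough. When Bob succeeds, his $k$ indices are uniformly spread, so they usually reveal a constant fraction of the top symbols. Throughout this section $\eps=1-\delta$ and $\lambda=\log(2n/k)$.

\begin{theorem}\label{thm:k}
Under the hypotheses of Theorem~\ref{thm:main}, $\Qc_\delta(\ur_k^\subset)=\Omega(k\lambda+\eps k\lambda^2)$.
\end{theorem}
\begin{proof}
First give Alice a uniformly random $x$ with $\|x\|_0=k'$, and give Bob $y=0$. A correct output determines $x$, so Lemma~\ref{lem:capacity} gives $\binom n{k'}^{-1/2}\le\eps\le4^s/\binom n{k'}$. If $k\le n/2$, then $\log\binom n{k'}\ge k\log(n/k)\ge k\lambda/2$. Otherwise $\log\binom n{k'}\ge n/3\ge k\lambda/6$. In both cases
\begin{equation}\label{eqn:first}
s\ge\frac14\log\binom n{k'}\ge\frac{k\lambda}{24}.
\end{equation}

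Let $J=\lfloor\frac13\log(n/k)\rfloor$. If $J=0$, then $\lambda<4$ and \eqref{eqn:first} suffices. So assume $J\ge1$, which gives $J\le\lambda\le7J$. Take $m=k4^J$, $\ell=J$, and $\Sigma=\{0,1\}^J$, so that $m|\Sigma|\le n$. Symmetrize the protocol as in Section~\ref{sec:sym}.

Fix $i\in\{0,\ldots,J-1\}$, and draw Alice's word from a $(k,i)$-staircase whose injections are the identity. Let Bob's $y$ consist of the fixed letters outside the blocks. Then $\supp(x-y)$ has one element for each position in a block. There are at least $k$ such positions, and fewer than $\frac43k4^i$. Consider the following test on $(Z_{\mathrm{top}},\M)$. Run Bob, and accept if his output meets at least $k/4$ top blocks and all the letters he reports in top blocks agree with $Z_{\mathrm{top}}$.

For fixed $x$, the distribution of Bob's output is invariant under every element of $\mathcal G$ that fixes $x$ and $y$. These elements induce all permutations of $\supp(x-y)$. Hence, conditioned on success, the output is a uniformly random $k$-subset of $\supp(x-y)$. It misses a given top block with probability at most $(1-\frac3{4k})^k<\frac12$. The number of top blocks it meets is thus at most $k$ and has mean at least $k/2$. So this number is at least $k/4$ with probability at least $1/3$, and the test accepts with probability at least $\eps/3$.

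If instead $Z_{\mathrm{top}}$ and $\M$ are independent with the same marginals, the test accepts with probability at most $2^{-Jk/4}$. By data processing,
$$\Delta_k(i)\ge\frac\eps3\cdot\frac{Jk}4-1 .$$
Summing over $i$ and using Lemma~\ref{lem:stair}(a) gives $\eps kJ^2\le12(2s+J)$. By \eqref{eqn:first} we have $J\le24s$, so $\eps k\lambda^2=O(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\Qc_\delta(\ur_k^\subset)\le\Rc_\delta(\ur_k)$, and the appendix gives the upper bound on the latter. For the lower bound, suppose first that $t\le2k$. Then $t=\Theta(k)$ and $\log(2n/t)\le\lambda$, so Theorem~\ref{thm:k} applies. Otherwise $t=\min\{n,\log(1/\delta)\}$ and $\delta<1/4$. In that case we apply Theorem~\ref{thm:dec}, since $\Qc_\delta(\ur_k^\subset)\ge\Qc_\delta(\urdec)$.
\end{proof}

\appendix

\section{Appendix}

\subsection{A matching upper bound for $\Rc_\delta(\ur_k)$}

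We show that $\Rc_\delta(\ur_k)=O(t\log(2n/t)+(1-\delta)t\log^2(2n/t))$ for all $\delta<1$. For $\delta\le1/2$ this is the subsampling protocol of \cite{JST11}, with the sparse recovery over $\mathbb F_3$ used in \cite{NPW17}. Our only real change is that for $\delta>1/2$, Alice sends a random subset of the levels. If $t=n$ she simply sends $x$. So assume $t<n$, which gives $2^{-t}\le\min\{\delta,1/2\}$.

There are $2^{O(t\log(2n/t))}$ vectors in $\mathbb F_3^n$ with at most $128t$ nonzero entries. By a union bound over a random matrix, some $\Pi$ over $\mathbb F_3$ with $O(t\log(2n/t))$ rows has no nonzero such vector in its kernel. Any vector $a$ with $\|a\|_0\le64t$ can then be recovered from $\Pi a$.

Let $H=\lceil\log(n/t)\rceil$. The players publicly draw sets $[n]=R_0\supseteq R_1\supseteq\cdots\supseteq R_H$, keeping each element independently with probability $1/2$ at each step. They also draw a uniformly random set $\mathcal J\subseteq\{0,\ldots,H\}$ of size $\lceil\theta(H+1)\rceil$, where $\theta=\min\{1,2(1-\delta)\}$. Alice sends $\Pi(x|_{R_j})$ for each $j\in\mathcal J$, which has the claimed cost.

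Let $a=x-y$, viewed in $\mathbb F_3^n$. Bob goes through $\mathcal J$ in decreasing order. At level $j$ he computes $\Pi(a|_{R_j})$ and tries to recover $a|_{R_j}$. He stops when the recovered vector has at least $k$ nonzero entries, or when $j=0$. He then outputs $k$ elements of its support, or all of them if there are fewer.

Let $j^*\le H$ be the least $j\ge0$ with $2^{-j}\|a\|_0<16t$, and let $\xi=\|a|_{R_{j^*}}\|_0$. Since $\E\xi<16t$,
$$\Pr(\xi>64t)\le2^{-64t}\,\E2^\xi\le2^{-64t}e^{16t}\le2^{-40t}.$$
If $j^*>0$, then $\E\xi\ge8t$, and so
$$\Pr(\xi<k)\le e^t\,\E e^{-\xi}\le e^{t-8(1-1/e)t}\le e^{-4t}.$$
Thus with probability at least $1-2^{-t}$, recovery is exact at every level $j\ge j^*$, and level $j^*$ meets the stopping rule. In that case Bob is correct whenever $j^*\in\mathcal J$, which happens independently with probability at least $\theta$. His success probability is therefore at least $\theta(1-2^{-t})\ge1-\delta$.

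\end{document}
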